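\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\def\oM{\overline{M}}
\def\bP{\mathbb P}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cQ{\mathcal Q}
\def\PGL{\operatorname{PGL}}
\def\adj{\operatorname{adj}}
\def\dra{\dashrightarrow}
\def\eps{\varepsilon}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Review}[Theorem]{}
\numberwithin{equation}{Theorem}

\begin{document}

\title[Circuits of Cross-Ratios]{Birational Morphisms of $\oM_{0,n}$\\ and Circuits of Cross-Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $n$ general points of the projective line are determined by $n-2$ of their cross-ratios whenever the quadruples satisfy a strong Hall inequality. None of the cross-ratios can be omitted. The proof rests on the geometry of doubly ruled surfaces in $(\bP^1)^3$.
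\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The field of projective invariants of $n$ points of $\bP^1$ is generated by cross-ratios. Which sets of cross-ratios generate it? Let $\Gamma$ be a $4$-graph, that is, a set of $4$-element subsets of $N=\{1,\ldots,n\}$. We are asking when the product of forgetful morphisms
$$\pi_\Gamma:\,\oM_{0,n}\to\prod_{e\in\Gamma}\oM_{0,e}=(\bP^1)^{\Gamma}$$
is birational onto its image. These products are the basic examples in the study of contractions of $\oM_{0,n}$, see \cite{BM}.

It is known when $\pi_\Gamma$ is generically finite. By Jord\'an and Kaszanitzky \cite{JK} (see also \cite{BELL}), this happens exactly when $\Gamma$ contains $n-3$ quadruples such that any $s\ge1$ of them cover at least $s+3$ points. The degree of the morphism given by $n-3$ quadruples is called their cross-ratio degree \cite{S}, and it is often larger than~$1$. There is one important case where the equations are linear: Castravet and Tevelev \cite[Th.~3.1]{CT} proved that if all $n-3$ quadruples share a point, then a generically finite $\pi_\Gamma$ is birational.

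The next case is that of a \emph{circuit}: $n-2$ cross-ratios, any $n-3$ of which are algebraically independent. The image of $\pi_\Gamma$ is then a hypersurface in $(\bP^1)^{n-2}$, and one hopes that the extra cross-ratio separates the solutions of the other $n-3$ equations. If cross-ratios are replaced by distances between points of the plane, this is the problem of generic global rigidity. There the answer for circuits is due to Berg and Jord\'an \cite{BJ} and Connelly \cite{C}, and the general answer is due to Jackson and Jord\'an \cite{JJ}. By \cite{GGS}, the problem for cross-ratios contains the problem for complex frameworks on the sphere. In particular, some circuits are not birational (Example~\ref{Klein}).

Our main result, Theorem~\ref{Main}, says that a circuit is birational if its Hall inequalities hold with $s+5$ in place of $s+3$, apart from single quadruples and families that cover all points or all but one. No bound on valences is needed. For example, $13$ general points of $\bP^1$ are determined by the cross-ratios along any $11$ lines of the projective plane of order~$3$, but not by any $10$ of them. The same holds, with $n-2$ and $n-3$, for almost all combinatorial $(n_4)$ configurations. We do not classify all birational products of forgetful morphisms. In particular, we do not know whether $s+4$ is enough.

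The proof compares two general configurations with the same cross-ratios. On each quadruple they differ by a M\"obius transformation, and we have to show that all these transformations agree. If the system stays rigid when a marking $q$ is removed, then the transformations at $q$ agree. This idea comes from rigidity theory, where it is due to Jackson, Jord\'an and Szabadka \cite{JJS} and Tanigawa \cite{T}. It does not get the argument started, because removing a marking of valence at least $3$ from a circuit always leaves a flexible system. What we use instead is that a trivalent marking sweeps out a surface in $(\bP^1)^3$, ruled by curves of degree $(1,1,1)$. Either the transformations at this marking agree, or the second configuration gives a second ruling. Doubly ruled surfaces are very special, and the boundary of $\oM_{0,n-1}$ shows that ours is not one of them. A counting argument then spreads the agreement from one marking to all of~$N$.

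The results are stated in Section~\ref{Circuits}, together with examples. Section~\ref{Removing} explains how to remove a marking. Doubly ruled surfaces are described in Section~\ref{Ruled} and excluded in Section~\ref{Trivalent}. The proof is completed in Section~\ref{Proof}.

\section{Circuits of Cross-Ratios}\label{Circuits}

The ground field $k$ is algebraically closed of characteristic~$0$. Elements of $N$ are called vertices and elements of $\Gamma$ are called edges. The valence of a vertex is the number of edges through it. For $S\subset\Gamma$, we write $\bigcup S$ for the union of the edges in~$S$. We say that $\Gamma$ is \emph{sparse} if
\begin{equation}\label{Hall}
\Bigl|\bigcup S\Bigr|\ge|S|+3\quad\hbox{for every nonempty $S\subset\Gamma$.}
\tag{\ddag}
\end{equation}
We will use the following criterion.

\begin{Theorem}[\cite{JK}, {\cite[Th.~A]{BELL}}]\label{Finite}
Let $\Gamma$ be a $4$-graph with $n$ vertices and $n-3$ edges. Then $\pi_\Gamma:\,\oM_{0,n}\to(\bP^1)^{n-3}$ is surjective, or equivalently generically finite, if and only if $\Gamma$ is sparse.
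\end{Theorem}

Thus $\Gamma$ is a circuit if it has $n-2$ edges and all its proper subsets are sparse.

\begin{Theorem}\label{Main}
Let $\Gamma$ be a $4$-graph with $n\ge8$ vertices and $n-2$ edges. Suppose that all valences are at least~$2$ and that
\begin{equation}\label{Strong}
\Bigl|\bigcup S\Bigr|\ge|S|+5\quad\hbox{for every $S\subset\Gamma$ with $|S|\ge2$ and $\bigl|\bigcup S\bigr|\le n-2$.}
\tag{\dag}
\end{equation}
Then:
\begin{itemize}
\item[(a)] $\pi_\Gamma$ maps $\oM_{0,n}$ birationally onto a hypersurface in $(\bP^1)^{n-2}$;
\item[(b)] for every $e\in\Gamma$, the morphism $\pi_{\Gamma\setminus\{e\}}$ is generically finite of degree at least~$2$.
\end{itemize}
In other words, the cross-ratios of $\Gamma$ form a minimal set of generators of the field $k(M_{0,n})$.
\end{Theorem}

The proof is in Section~\ref{Proof}. The following is a restatement of part~(a).

\begin{Corollary}
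Let $\Gamma$ be as in Theorem~\ref{Main} and let $e\in\Gamma$. The cross-ratio of $e$ is a primitive element of $k(M_{0,n})$ over the field generated by the other cross-ratios of~$\Gamma$. The irreducible polynomial that relates the $n-2$ cross-ratios has degree $\deg\pi_{\Gamma\setminus\{e\}}$ in the variable that corresponds to~$e$.
\end{Corollary}

We record the first consequences of the hypotheses.

\begin{Lemma}\label{Basic}
In the setting of Theorem~\ref{Main}, two edges have at most one common vertex, $\Gamma$ is a connected circuit, and some vertex has valence $2$ or~$3$.
\end{Lemma}

\begin{proof}
Two edges with two common vertices would cover at most $6\le n-2$ vertices, which is impossible by \eqref{Strong}.

Let $S$ be a nonempty proper subset of $\Gamma$. The inequality in \eqref{Hall} is clear if $|S|=1$ or $\bigcup S=N$, and it follows from \eqref{Strong} if $|S|\ge2$ and $|\bigcup S|\le n-2$. If $\bigcup S$ misses exactly one vertex, then $S$ misses at least two edges, so $|S|\le n-4$ and the inequality holds again. Hence $\Gamma$ is a circuit.

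If $\Gamma$ were a union of two nonempty families with disjoint vertex sets, \eqref{Hall} would give $n\ge|\Gamma|+6$. Finally, the valences add up to $4n-8$.
\end{proof}

\begin{Example}
Let $\Gamma$ consist of $11$ of the $13$ lines of $\bP^2(\mathbb F_3)$. All valences are at least~$2$. Consider $s\ge2$ lines that miss at least two points. Exactly $6$ lines avoid two given points, so $s\le6$. At most $4$ lines avoid three given points, so for $s=5,6$ our lines cover $11$ points. Two lines cover $7$ points, and three or four lines cover at least~$9$. Therefore \eqref{Strong} holds, and $\pi_\Gamma$ maps $\oM_{0,13}$ birationally onto a hypersurface in $(\bP^1)^{11}$.
\end{Example}

\begin{Example}
A combinatorial $(n_4)$ configuration is a $4$-graph with $n$ vertices and $n$ edges in which all valences are $4$ and two edges share at most one vertex. Its incidence graph is $4$-regular and bipartite, of girth at least~$6$. Suppose that every cut of the incidence graph with at least $9$ nodes on each side has size greater than~$16$. Then deleting any two edges of the configuration gives a $4$-graph that satisfies the hypotheses of Theorem~\ref{Main}.

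Indeed, let $S$ be as in \eqref{Strong}, and consider the set of nodes formed by $S$ and $\bigcup S$. It contains two edges and their seven vertices. Its complement contains two vertices and at least seven edges through them. The cut has size $4|\bigcup S|-4|S|$, so \eqref{Strong} follows.

The condition on cuts holds for a proportion of labelled configurations that tends to $1$ as $n\to\infty$. This follows from three standard properties of a random $4$-regular bipartite graph, see \cite{W,HLW}. It has girth at least $6$ with probability bounded away from~$0$. With probability tending to~$1$, its edge expansion is at least a constant $h>0$. Also with probability tending to~$1$, no set of at most $16/h$ nodes spans more edges than it has nodes. Let $U$ be the smaller side of a cut, with $|U|\ge9$. If $|U|>16/h$, the cut has size greater than $16$ by expansion. Otherwise it has size at least $4|U|-2|U|\ge18$.
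\end{Example}

\begin{Example}\label{Klein}
One cannot replace \eqref{Strong} by the assumption that $\Gamma$ is a circuit. Let $H$ be a simple graph with $v\ge4$ vertices and $2v-2$ edges, such that every nonempty proper set of edges covering $v'$ vertices has at most $2v'-3$ elements. Any wheel will do. Following \cite{GGS}, replace each vertex $a$ by two markings $a^+,a^-$ and each edge $ab$ by the quadruple $\{a^+,a^-,b^+,b^-\}$. The result is a circuit. Exchanging $a^+$ and $a^-$ for all $a$ at once is a nontrivial automorphism of $M_{0,2v}$. It acts on each quadruple as a double transposition, so it preserves all cross-ratios of the circuit.
\end{Example}

\section{Removing a Marking}\label{Removing}

\begin{Review}\textsc{Setup.}\label{Setup}
From now on $\Gamma$ is as in Theorem~\ref{Main}. By Lemma~\ref{Basic} and Theorem~\ref{Finite}, any $n-3$ of its cross-ratios are algebraically independent.

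Let $\Omega$ be an algebraic closure of $k(M_{0,n})$, and let $x\in M_{0,n}(\Omega)$ be the tautological point. Fix $y\in M_{0,n}(\Omega)$ with $\pi_\Gamma(y)=\pi_\Gamma(x)$. The field $k(y)$ has transcendence degree $n-3$, so $y$ also lies over the generic point of $M_{0,n}$. Since the characteristic is~$0$, part~(a) of Theorem~\ref{Main} says that every such $y$ equals~$x$.

Represent $x$ and $y$ by points $x_i,y_i\in\bP^1(\Omega)$, $i\in N$. A subset of $N$ is called \emph{linked} if there is $g\in\PGL_2(\Omega)$ with $g(x_i)=y_i$ for all $i$ in this subset. Every edge $e$ is linked by a unique transformation~$g_e$. We say that edges $e$ and $f$ are \emph{equivalent} if $g_e=g_f$. These notions do not depend on the representatives. Our goal is to show that all edges are equivalent.
\end{Review}

The next lemma is the version for cross-ratios of the vertex removal argument of \cite{JJS,T}.

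\begin{Lemma}\label{Remove}
Let $q\in N$ and $X\subset N\setminus\{q\}$. Suppose that $X$ contains a sparse family of $|X|-3$ linked quadruples. Then all edges $e$ with $q\in e\subset X\cup\{q\}$ are equivalent.
\end{Lemma}

\begin{proof}
Normalize both $x$ and $y$ so that three chosen points of $X$ go to $0,1,\infty$. Let $K\subset\Omega$ be the algebraic closure of the field generated over $k$ by the cross-ratios of the given quadruples. It is the same field for $x$ and for~$y$. By Theorem~\ref{Finite}, $x_i,y_i\in\bP^1(K)$ for all $i\in X$.

Let $e$ and $f$ be two edges as in the statement. Each has three vertices in $X$, so $g_e,g_f\in\PGL_2(K)$. We have $g_e(x_q)=y_q=g_f(x_q)$, and $x_q$ is transcendental over~$K$. Hence $g_e=g_f$.
\end{proof}

\begin{Corollary}\label{Bivalent}
The two edges through a vertex of valence $2$ are equivalent.
\end{Corollary}

\begin{proof}
If $q$ is this vertex, apply Lemma~\ref{Remove} to $X=N\setminus\{q\}$ and the other $n-4$ edges.
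\end{proof}

\section{Doubly Ruled Surfaces in $(\bP^1)^3$}\label{Ruled}

In this section we work over an algebraically closed field of characteristic~$0$. Let $u_1,u_2,u_3$ be the coordinates on $(\bP^1)^3$.

\begin{Definition}
A \emph{diagonal} is a curve in $(\bP^1)^3$ that projects isomorphically onto each factor. Along a diagonal we have $u_j=g_{ij}(u_i)$ for some $g_{ij}\in\PGL_2$. We view $\PGL_2$ as the complement of the quadric $\det=0$ in the space $\bP^3$ of nonzero $2\times2$ matrices up to scale.
\end{Definition}

\begin{Lemma}\label{Double}
Let $\Sigma\subset(\bP^1)^3$ be an irreducible surface whose three projections to $(\bP^1)^2$ are dominant. Let $\cA$ and $\cB$ be irreducible one-parameter families of diagonals, possibly the same, each sweeping out~$\Sigma$. Suppose that a general point of $\Sigma$ lies on a general member of $\cA$ and on a different curve which is a general member of~$\cB$. Then one of the following holds.
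\begin{itemize}
\item[(i)] The matrices $g_{12}$ of the members of $\cA$ lie on an irreducible curve of degree at most $2$ in~$\bP^3$.
\item[(ii)] There is a birational map $\Sigma\dra\bP^2$ which takes general members of $\cA$ to lines, and under which $u_1,u_2,u_3$ become linear projections from three distinct points $P_1,P_2,P_3$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\tilde\Sigma\to\Sigma$ be a resolution of singularities. Let $h_i$ be the class of a fiber of $u_i$ on $\tilde\Sigma$. Let $A$ and $B$ be the classes of the proper transforms of general members of $\cA$ and~$\cB$. These are smooth rational curves that move, so $A^2,B^2\ge0$. By assumption,
$$h_i^2=0,\qquad h_i\cdot h_j\ge1\ \ (i\ne j),\qquad A\cdot h_i=B\cdot h_i=1,\qquad A\cdot B\ge1.$$

An irrational ruled surface has only one rational curve through a general point, so $\tilde\Sigma$ is rational. The sequence
$$0\to\cO\to\cO(A)\to\cO_{\bP^1}(A^2)\to0$$
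and the vanishing of $H^1(\cO)$ show that $|A|$ is base point free of dimension $A^2+1$. The same holds for~$B$.

Put $d=h_1\cdot h_2$. By the Hodge index theorem, every class $D$ satisfies
\begin{equation}\label{Hodge}
d\,D^2\le2\,(D\cdot h_1)(D\cdot h_2),
\end{equation}
with equality only if $D$ is numerically a combination of $h_1$ and $h_2$. In particular $A^2\le2$. If $A^2=2$, then $d=1$ and $A\equiv h_1+h_2$, which gives $A\cdot h_3\ge2$. So $A^2\le1$, and likewise $B^2\le1$.

Suppose that $A^2=1$. Then $|A|$ defines a birational morphism to~$\bP^2$. Each $u_i$ has degree $1$ on a general line, so it is a ratio of two linear forms. The centers of these projections are distinct because the maps $(u_i,u_j)$ are dominant. This is case~(ii).

Now suppose that $A^2=0$. We claim that $d\le2$. If $B^2=1$, apply \eqref{Hodge} to~$B$. If $B^2=0$ and $A\cdot B\ge2$, apply it to $A+B$ to get $4d\le8$. If $B^2=0$ and $A\cdot B=1$, the pencils $|A|$ and $|B|$ give a birational morphism $\tilde\Sigma\to\bP^1\times\bP^1$. Each $u_i$ has degree $1$ on the general fibers of both rulings, so it is a ratio of two forms of bidegree $(1,1)$. Two curves of this bidegree have intersection number~$2$, and the claim follows.

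Let $T\subset\bP^3$ be the closure of the set of matrices $g_{12}$ of members of~$\cA$. It is a curve, because $(u_1,u_2)$ is dominant. The map
$$T\times\bP^1\dra\bP^1\times\bP^1,\qquad(g,\alpha)\mapsto(\alpha,g(\alpha))$$
is dominant, hence generically \'etale. Its fiber over a general point $(\alpha,\beta)$ is the section of $T$ by the hyperplane $g(\alpha)=\beta$. This hyperplane avoids any given finite set of matrices. So there are $\deg T$ different general members of $\cA$ that contain a point over $(\alpha,\beta)$. Since $A^2=0$, their proper transforms are disjoint. There are $d$ points of $\tilde\Sigma$ over $(\alpha,\beta)$, so $\deg T\le d\le2$. This is case~(i).
\end{proof}

\section{Trivalent Vertices}\label{Trivalent}

We return to the setup of \ref{Setup}. This section is devoted to the proof of the following.

\begin{Proposition}\label{Three}
The three edges through a vertex of valence $3$ are equivalent.
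\end{Proposition}

Let $p$ be this vertex, and let $e_i=\tau_i\cup\{p\}$, $i=1,2,3$, be its edges. The triples $\tau_i$ are disjoint by Lemma~\ref{Basic}. Put $N'=N\setminus\{p\}$ and $\Gamma'=\Gamma\setminus\{e_1,e_2,e_3\}$. The morphism $\pi_{\Gamma'}:\,\oM_{0,N'}\to(\bP^1)^{n-5}$ is surjective, and its general fiber is a curve. Let
$$\oM_{0,N'}\xrightarrow{\ \rho\ }Y\longrightarrow(\bP^1)^{n-5}$$
be its Stein factorization. The variety $Y$ is normal of dimension $n-5$. We write $\delta_{ab}\subset\oM_{0,N'}$ for the boundary divisor where the markings $a$ and $b$ collide.

\begin{Lemma}\label{Horizontal}
{\rm(a)} For distinct $a,b\in\tau_i$, the morphism $\delta_{ab}\to Y$ is surjective and generically finite.

{\rm(b)} For distinct $a,b\in\tau_1$ and distinct $a',b'\in\tau_2$, the image of $\delta_{ab}\cap\delta_{a'b'}$ in $Y$ is a divisor.
\end{Lemma}

\begin{proof}
We have $\delta_{ab}\simeq\oM_{0,n-2}$ and $\delta_{ab}\cap\delta_{a'b'}\simeq\oM_{0,n-3}$. An edge of $\Gamma'$ has at most one vertex in each $\tau_i$. So it remains a quadruple when we identify $a$ with $b$ and $a'$ with~$b'$. The restriction of $\pi_{\Gamma'}$ to each of the two strata is given by the $4$-graph obtained from $\Gamma'$ by the corresponding identifications.

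Let $S\subset\Gamma'$ with $|S|\ge2$. By \eqref{Strong}, either $|\bigcup S|\ge|S|+5$ or $|\bigcup S|=n-1$. Since $|\Gamma'|=n-5$, we have $|\bigcup S|\ge|S|+4$ in all cases, and $|\bigcup S|\ge|S|+5$ unless $S=\Gamma'$. Therefore $\Gamma'$ stays sparse after one identification, and any $n-6$ of its edges stay sparse after two. Both claims now follow from Theorem~\ref{Finite}.
\end{proof}

\begin{Review}\textsc{The surface.}\label{Surface}
Let $K\subset\Omega$ be the algebraic closure of the field generated over $k$ by the cross-ratios of $\Gamma'$ at $x$, or equivalently at~$y$. Forgetting $p$, we regard $x$ and $y$ as $\Omega$-points of $\oM_{0,N'}$. They are generic points of irreducible curves $C$ and $C'$ over $K$, which are components of the same fiber of~$\pi_{\Gamma'}$. The field $K$ is an algebraic closure of $k(Y)$, and $C$ is the geometric generic fiber of~$\rho$. It is a smooth projective curve.

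For each $i$, fix a bijection $\eps:\,\tau_i\to\{0,1,\infty\}$. For a configuration $c=(z_a)\in M_{0,N'}$, let $\phi_i$ be the M\"obius transformation that takes $z_a$ to $\eps(a)$ for all $a\in\tau_i$. The diagonal
$$\ell_c=\{(\phi_1(z),\phi_2(z),\phi_3(z))\mid z\in\bP^1\}$$
has matrices $g_{ij}(c)=\phi_j\phi_i^{-1}$. It records the cross-ratios of $e_1,e_2,e_3$ as the marking $p$ moves and the other markings stay fixed.

Let $u\in(\bP^1)^3(\Omega)$ be the point given by the cross-ratios of $e_1,e_2,e_3$ at $x$, or equivalently at~$y$. Any two of its coordinates are algebraically independent over $K$, because $\Gamma$ is a circuit. Since $\Omega$ has transcendence degree $2$ over $K$, the point $u$ is a generic point of an irreducible surface $\Sigma\subset(\bP^1)^3_K$. Its three projections to $(\bP^1)^2$ are dominant. Each of the families
$$\cA=\{\ell_c\}_{c\in C\cap M_{0,N'}}\qquad\hbox{and}\qquad\cB=\{\ell_c\}_{c\in C'\cap M_{0,N'}}$$
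sweeps out $\Sigma$, and their generic members $\ell_x$ and $\ell_y$ pass through~$u$.
\end{Review}

\begin{Review}\textsc{Limits of diagonals.}\label{Limits}
The maps $g_{ij}$ extend to morphisms $C\to\bP^3$. Let $\tau_1=\{a,b,m\}$. By Lemma~\ref{Horizontal}(a), the set $C\cap\delta_{ab}$ is nonempty and lies over the generic point of~$\delta_{ab}$. So a point $c$ of this set is a limit of configurations in which $z_a$ and $z_b$ collide and no other markings do.

In this limit $\phi_2$ and $\phi_3$ stay invertible, while $\phi_1^{-1}$ becomes a matrix of rank $1$ with kernel $\eps(m)$ and image~$z_a$. Therefore
\begin{equation}\label{Rank1}
g_{23}(c)\ \hbox{is invertible},\quad\ker g_{12}(c)=\eps(m),\quad\operatorname{im}g_{12}(c)=\phi_2(z_a)\notin\{0,1,\infty\}.
\end{equation}
The same holds with the indices $1$ and $2$ exchanged. In particular, if $\tau_2=\{a',b',m'\}$ and $c'\in C\cap\delta_{a'b'}$, then $g_{12}(c')$ has rank $1$ and image~$\eps(m')$.
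\end{Review}

\begin{proof}[Proof of Proposition~\ref{Three}]
We have $g_{e_i}=\phi_i(y)^{-1}\phi_i(x)$. If $\ell_x=\ell_y$, then $g_{ij}(x)=g_{ij}(y)$ for all $i,j$, so $g_{e_i}$ does not depend on~$i$ and we are done. Suppose that $\ell_x\ne\ell_y$. Then Lemma~\ref{Double} applies to $\Sigma$, and we exclude its two cases in turn.

\emph{Case} (i). By \ref{Limits}, the three pairs in $\tau_1$ give three singular matrices in $g_{12}(C)$. They have different kernels, and their images lie outside $\{0,1,\infty\}$. The three pairs in $\tau_2$ give three more, with images $0$, $1$ and~$\infty$. So $g_{12}(C)$ meets the quadric $\det=0$ in at least six points. It is not contained in this quadric, so its degree is at least~$3$.

\emph{Case} (ii). The family $\cA$ gives a morphism $c\mapsto\lambda(c)$ from $C$ to the dual plane. For any line $\lambda$, the restriction $u_i|_\lambda$ is a nonzero linear map of two-dimensional spaces, defined up to scale. It is singular exactly when $P_i\in\lambda$. In that case its adjugate has image $P_i$, and the kernel of the adjugate is the constant value of $u_i$ on~$\lambda$. Since the points $P_i$ are distinct, the matrix $u_j|_\lambda\circ\adj(u_i|_\lambda)$ is never zero for $i\ne j$. By continuity,
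$$g_{ij}(c)=u_j|_{\lambda(c)}\circ\adj(u_i|_{\lambda(c)})\qquad\hbox{for all $c\in C$.}$$
So $g_{ij}(c)$ is singular if and only if $\lambda(c)$ contains $P_i$ or~$P_j$.

Write $\tau_1=\{a,b,m\}$ and $\tau_2=\{a',b',m'\}$, and consider the lines
$$L=\{u_1=\eps(m)\},\qquad L'=\{u_2=\eps(m')\}.$$
Let $c\in C\cap\delta_{ab}$. By \eqref{Rank1}, the line $\lambda(c)$ avoids $P_2$ and $P_3$, contains $P_1$, and is equal to~$L$. In the same way, for $c'\in C\cap\delta_{a'b'}$ the line $\lambda(c')$ avoids $P_1$ and $P_3$ and is equal to~$L'$. In particular, $L$ and $L'$ meet in a single point $Q\ne P_3$.

Consider the two cross-ratios
$$f=\phi_3(z_{m'}),\qquad f'=\phi_3(z_m),$$
which are morphisms $\oM_{0,N'}\to\bP^1$. For all $c$ and $c'$ as above,
$$f(c)=g_{23}(c)(\eps(m'))=u_3(Q),\qquad f'(c')=g_{13}(c')(\eps(m))=u_3(Q).$$
The points of $C\cap\delta_{ab}$ correspond to the embeddings of $k(\delta_{ab})$ into $K$ over $k(Y)$. All of them take $f|_{\delta_{ab}}$ to the same element $\kappa=u_3(Q)$. Hence $\kappa\in k(Y)$, and $f=\kappa\circ\rho$ on~$\delta_{ab}$. For the same reason, $f'=\kappa\circ\rho$ on~$\delta_{a'b'}$.

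Let $W=\delta_{ab}\cap\delta_{a'b'}$. By Lemma~\ref{Horizontal}(b), $\rho(W)$ is a divisor in the normal variety~$Y$. So the map $\kappa:\,Y\dra\bP^1$ is defined at its generic point, and $f=f'$ on~$W$. But $m$, $m'$ and the elements of $\tau_3$ are five different markings of $W\simeq\oM_{0,n-3}$, so $f\ne f'$ on~$W$. This contradiction proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{Proof}

By Lemma~\ref{Basic}, Corollary~\ref{Bivalent} and Proposition~\ref{Three}, some equivalence class contains at least two edges. We call an edge \emph{solitary} if it is not equivalent to any other edge.

\begin{Lemma}\label{Count}
A vertex $q$ that lies on two inequivalent edges lies on at least four solitary edges.
\end{Lemma}

\begin{proof}
Let $t\ge2$ be the number of classes that have an edge through~$q$. The union of the edges of a class is a linked set, which we call a \emph{body}. Let $\cQ$ be the set of all quadruples in $N\setminus\{q\}$ that are contained in a body. Choose a maximal sparse subfamily $I\subset\cQ$. A set $X\subset N\setminus\{q\}$ with $|X|\ge3$ contains at most $|X|-3$ members of~$I$. We call $X$ \emph{tight} if it contains exactly that many.

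\emph{Step 1: maximal tight sets.} Triples and members of $I$ are tight. If two tight sets $X$ and $X'$ share at least three vertices, their union contains at least
$$(|X|-3)+(|X'|-3)-(|X\cap X'|-3)=|X\cup X'|-3$$
members of $I$, so it is tight. Hence each triple lies in a unique maximal tight set, and
$$\sum_X(|X|-3)=|I|,$$
where the sum is over the maximal tight sets. By Lemma~\ref{Remove} and since $t\ge2$, the set $N\setminus\{q\}$ is not tight. So $|I|\le n-5$.

Every quadruple in $\cQ$ lies in a tight set. Indeed, if it is not in $I$, then adding it to $I$ violates \eqref{Hall}. This means that it is contained in $\bigcup S$ for some $S\subset I$ with $|\bigcup S|=|S|+3$. Any two triples in a set can be joined by a chain in which consecutive triples lie in a common quadruple of this set. It follows that, for every body $B$, the set $B\setminus\{q\}$ lies in a single maximal tight set.

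\emph{Step 2: counting edges.} For a maximal tight set $X$, put
$$\Gamma_X=\{e\in\Gamma\mid e\setminus\{q\}\subset X\}.$$
The sets $\Gamma_X$ are disjoint, they cover $\Gamma$, and each is a union of classes. By Lemma~\ref{Remove}, the edges through $q$ in a given $\Gamma_X$ are equivalent. So exactly $t$ of the sets $\Gamma_X$ contain an edge through~$q$. Put $\hat X=X\cup\{q\}$ for these, and $\hat X=X$ for the others. All edges of $\Gamma_X$ lie in $\hat X$, and $\Gamma_X\ne\Gamma$. Since $\Gamma$ is a circuit,
$$|\Gamma_X|\le|\hat X|-3.$$

We claim that $|\hat X|\le n-2$. Since $X\ne N\setminus\{q\}$, it is enough to exclude the case $X=N\setminus\{q,w\}$. The vertex $w$ lies on at least two edges, and at most one of them contains~$q$. So there is an edge $e\in\cQ$ through $w$ with three vertices in~$X$. By Step~1, $e\subset X$, which is absurd. This proves the claim, and \eqref{Strong} now gives
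$$|\Gamma_X|\le|\hat X|-5\qquad\hbox{if $|\Gamma_X|\ge2$.}$$

Let $r$ be the number of maximal tight sets $X$ with $|\Gamma_X|\ge2$. We have $r\ge1$, because some class has at least two edges. Summing over $X$, we get
$$n-2=\sum_X|\Gamma_X|\le|I|+t-2r\le n-5+t-2r.$$
Thus $t\ge3+2r$. Among the $t$ sets $\Gamma_X$ that contain an edge through $q$, at least $t-r\ge3+r\ge4$ consist of a single edge. These edges are solitary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}(a)]
Suppose that there are at least two classes. Since $\Gamma$ is connected, some vertex lies on two inequivalent edges. By Lemma~\ref{Count}, the set $S$ of solitary edges is nonempty.

All valences are at least $2$, so every vertex of $\bigcup S$ lies on two inequivalent edges. By Lemma~\ref{Count} again, it lies on at least four edges of~$S$. Counting incidences gives $|S|\ge|\bigcup S|$. This contradicts \eqref{Hall} if $S\ne\Gamma$, and it contradicts $|\Gamma|=n-2$ if $S=\Gamma$.

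So all edges are equivalent, $N$ is linked, and $y=x$. By \ref{Setup}, $\pi_\Gamma$ is birational onto its image, which has dimension $n-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}(b)]
We know that $\pi_{\Gamma\setminus\{e\}}$ is generically finite. There are $n-3\ge5$ edges other than $e$, and at most four of them share a vertex of valence $2$ with~$e$. Choose an edge $f=\{i,j,k,l\}\ne e$ that does not.

We claim that $|\bigcup S|\ge|S|+4$ for every $S\subset\Gamma\setminus\{e,f\}$ with $|S|\ge2$. This follows from \eqref{Strong} if $|\bigcup S|\le n-2$, and from $|S|\le n-4$ if $\bigcup S=N$. If $\bigcup S$ misses exactly one vertex, then by the choice of $f$ this vertex lies on an edge other than $e$ and~$f$. So $|S|\le n-5$, and the claim holds.

No edge other than $f$ contains both $i$ and $j$. So $\Gamma\setminus\{e,f\}$ is still a sparse $4$-graph after $i$ and $j$ are identified. By Theorem~\ref{Finite}, $\pi_{\Gamma\setminus\{e\}}$ maps the boundary divisor $\delta_{ij}\subset\oM_{0,n}$ onto the divisor
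$$\{\xi\}\times(\bP^1)^{n-4}\subset\oM_{0,f}\times(\bP^1)^{n-4},$$
where $\xi$ is the boundary point $ij|kl$. The same argument shows that $\delta_{kl}$ maps onto the same divisor. A proper birational morphism to a smooth variety is an isomorphism over the generic point of every divisor. Hence $\pi_{\Gamma\setminus\{e\}}$ is not birational.
\end{proof}

\begin{thebibliography}{BELL}

\bibitem[BJ]{BJ} A.~Berg, T.~Jord\'an, \emph{A proof of Connelly's conjecture on $3$-connected circuits of the rigidity matroid}, J. Combin. Theory Ser.~B \textbf{88} (2003), 77--97.

\bibitem[BELL]{BELL} J.~Brakensiek, C.~Eur, M.~Larson, S.~Li, \emph{Kapranov degrees}, arXiv:2308.12285.

\bibitem[BM]{BM} A.~Bruno, M.~Mella, \emph{On some fibrations of $\oM_{0,n}$}, preprint (2011).

\bibitem[CT]{CT} A.-M.~Castravet, J.~Tevelev, \emph{Exceptional loci on $\oM_{0,n}$ and hypergraph curves}, arXiv:0809.1699.

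\bibitem[C]{C} R.~Connelly, \emph{Generic global rigidity}, Discrete Comput. Geom. \textbf{33} (2005), 549--563.

\bibitem[GGS]{GGS} M.~Gallet, G.~Grasegger, J.~Schicho, \emph{Counting realizations of Laman graphs on the sphere}, Electron. J. Combin. \textbf{27} (2020), no.~2.

\bibitem[HLW]{HLW} S.~Hoory, N.~Linial, A.~Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. \textbf{43} (2006), 439--561.

\bibitem[JJ]{JJ} B.~Jackson, T.~Jord\'an, \emph{Connected rigidity matroids and unique realizations of graphs}, J. Combin. Theory Ser.~B \textbf{94} (2005), 1--29.

\bibitem[JJS]{JJS} B.~Jackson, T.~Jord\'an, Z.~Szabadka, \emph{Globally linked pairs of vertices in equivalent realizations of graphs}, Discrete Comput. Geom. \textbf{35} (2006), 493--512.

\bibitem[JK]{JK} T.~Jord\'an, V.~Kaszanitzky, \emph{Sparse hypergraphs with applications in combinatorial rigidity}, Discrete Appl. Math. \textbf{185} (2015), 93--101.

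\bibitem[S]{S} R.~Silversmith, \emph{Cross-ratio degrees and perfect matchings}, Proc. Amer. Math. Soc. \textbf{150} (2022), 5057--5072.

\bibitem[T]{T} S.~Tanigawa, \emph{Sufficient conditions for the global rigidity of graphs}, J. Combin. Theory Ser.~B \textbf{113} (2015), 123--140.

\bibitem[W]{W} N.~Wormald, \emph{Models of random regular graphs}, in: Surveys in Combinatorics 1999, London Math. Soc. Lecture Note Ser. \textbf{267}, 239--298.

\end{thebibliography}

\end{document}
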